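# An Elementary Proof of the Throughput-Diversity-Delay Tradeoff in MIMO ARQ Block-Fading Channels

Claude

*Autonomous unpublished manuscript*

### Abstract

A theorem of Chuang, Guillén i Fàbregas, Rasmussen and Collings identifies a modified Singleton bound as the optimal signal-to-noise ratio (SNR) exponent of automatic-repeat-request (ARQ) transmission over multiple-input, multiple-output (MIMO) block-fading channels with rotated discrete constellations. We give a short, self-contained proof that treats short-term and long-term static fading together. The converse combines counting with the Cauchy–Schwarz inequality, and is uniform in the block length. Achievability is a union bound for one Reed–Solomon code of fixed length, with a receiver that decides when to stop from the channel gains alone. The proof needs no mutual information, eigenvalue distributions, large deviations, typical sets or random codebooks. It also covers the rates at which the bound jumps, which the original statement excludes, and it determines the optimal error probability to within constant factors.

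## I. Introduction

In 1964 Singleton [1] observed that a code cannot survive the loss of so many symbols that the remaining ones take fewer values than there are messages. The polynomial codes introduced four years earlier by Reed and Solomon [2] survive every smaller loss. These facts bear on wireless links because, at high SNR, a block-fading channel [3] with a finite input alphabet resembles a block-erasure channel [4].

Chuang *et al.* [5] showed that the Singleton bound governs a system with multiple antennas, rotated constellations and ARQ. The purpose of this paper is to obtain their theorem almost directly from the two facts above. We first recall how such results have been proved, then describe the present argument and fix notation.

### A. Prior Art

*1) Outage and Random Coding:* The proof in [5] builds on the high-SNR method of Zheng and Tse [6], its ARQ version [7], and its single-antenna version for discrete inputs [8]. The converse passes from errors to information outage by Fano's inequality, and evaluates the outage exponent from the Wishart eigenvalue density and Varadhan's lemma. The achievability part uses typical set decoding and random codes whose length grows with the SNR. The two exponents meet except at the jumps of the bound. Later work on rotated single-antenna constellations [9] and unrotated MIMO ARQ [10] also proceeds through outage and random coding. An explicit outage bound for one antenna is given in [11].

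*2) Fixed Codes and Pairwise Errors:* The Singleton bound was brought to block fading in [12], [13]. The exponent of a fixed space-time code is determined by the ranks of its codeword differences [14], [15], [16, Theorem 1], and optimal unrotated codes are constructed in [15], [16]. The idea of following a maximum distance separable (MDS) code by a full-diversity rotation appears in [5, Section VI] and [9]; see also [17].

These pairwise results leave two parts of the theorem of [5] unproved. Its converse must cover codes that grow with the SNR, for which one bad pair is a vanishing share of the messages. Its receiver must also stop early without losing diversity through undetected errors.

### B. Problem Formulation and Contributions

The system has $N_t$ transmit and $N_r$ receive antennas, at most $L$ rounds of $B$ fading blocks, a constellation of $2^Q$ points, rotations spanning $M$ blocks, and first-round rate $R_1$. We prove that its optimal SNR exponent is

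$$
d=\begin{cases}
MN_tN_r\left(1+\left\lfloor \dfrac{LB}{M}\left(1-\dfrac{R_1}{LQN_t}\right)\right\rfloor\right) & \text{(short-term static)}\\[3mm]
MN_tN_r\left(1+\left\lfloor \dfrac{B}{M}\left(1-\dfrac{R_1}{LQN_t}\right)\right\rfloor\right) & \text{(long-term static)}
\end{cases}\tag{1}
$$

for every $0<R_1\le LQN_t$. At the rates where (1) is continuous, this is [5, Theorem 2].

For the converse, we compare the channel with one in which a few weak blocks carry no signal at all. That channel is handled by counting, and the Cauchy–Schwarz inequality transfers the count to the true channel. This change of measure is in the tradition of Arimoto's strong converse [18], [19], and it replaces the whole outage analysis.

For achievability, we use the MDS-plus-rotation construction with a fixed block length and let the stopping time depend only on the channel. Once the channel is given, the receiver is then an ordinary block decoder, and one union bound covers both early and final errors. Stopping on the channel state is familiar from rateless coding [20], and a threshold proportional to the logarithm of the SNR is used in [7]. The tools are thus classical, and the contribution is the short route through them.

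### C. Organization and Notation

Sections II and III set up the model and the performance measures. Section IV introduces notation common to both fading models, Section V states the theorem, and Section VI constructs the code. Section VII concludes, and the Appendix contains the error analysis.

We write $\|\cdot\|$ for the Euclidean or Frobenius norm and $\dagger$ for the conjugate transpose. Equation and theorem numbers quoted from [5] refer to its arXiv version.

## II. System Model

The model is that of [5].

### A. Channel Model

In block $b\in\{1,\dots,B\}$ of round $\ell\in\{1,\dots,L\}$, the receiver observes

$$
\mathbf Y_{\ell,b}=\sqrt{\rho/N_t}\;\mathbf H_{\ell,b}\mathbf X_{\ell,b}+\mathbf W_{\ell,b}.\tag{2}
$$

Here $\rho$ is the SNR, $\mathbf X_{\ell,b}\in\mathbb C^{N_t\times T}$ is the input, and $T$ is the block length. The channel matrix $\mathbf H_{\ell,b}\in\mathbb C^{N_r\times N_t}$ and the noise $\mathbf W_{\ell,b}$ have independent $\mathcal{CN}(0,1)$ entries. The noise is independent across blocks and rounds, and independent of the channel. Only the receiver knows the channel.

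Under *short-term static* fading, all $LB$ channel matrices are independent. Under *long-term static* fading, those of the first round are independent and are repeated in every later round.

### B. Encoding

Let $B=MD$. Each round is divided into $D$ *slots* of $M$ consecutive blocks. Given a constellation $\mathcal Q\subset\mathbb C$ of $2^Q$ points, the designer chooses a unitary modulator $\mathbf R$ of order $MN_tT$. A slot carries a vector $\mathbf R\mathbf c$ with $\mathbf c\in\mathcal Q^{MN_tT}$, cut into $M$ matrices of size $N_t\times T$. The alphabet of a slot therefore has size

$$
A=2^{QMN_tT}.
$$

There are $K=\lceil 2^{R_1BT}\rceil$ equiprobable messages. The codeword $\mathbf X(m)$ of message $m$ fills all $LD$ slots, subject to the power constraint

$$
\frac1K\sum_{m=1}^K\|\mathbf X(m)\|^2\le LBTN_t.\tag{3}
$$

The constellation may be scaled by a constant, since this only shifts the SNR by a fixed number of decibels.

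### C. Decoding

After each round, the receiver uses its observations so far either to commit to a message or to request the next round. It must commit by round $L$. We write $\tau$ for the round in which it commits.

## III. ARQ Performance Metrics

The error probability $P_e$ is the probability of committing to a wrong message, in whichever round. The latency is $\mathbb E[\tau]$, and the throughput is $\eta=R_1/\mathbb E[\tau]$.

A family of schemes indexed by $\rho$ has SNR exponent

$$
\liminf_{\rho\to\infty}\frac{-\ln P_e}{\ln\rho}.
$$

The *optimal SNR exponent* is the supremum over all families of rate $R_1$. The block length, modulator, code and decoder may all vary with $\rho$.

## IV. Symbol Accumulation and Fading Groups

We measure the message in slot symbols. Put

$$
\sigma=\frac{DR_1}{QN_t},\qquad\text{so that}\qquad 2^{R_1BT}=A^{\sigma}.
$$

The first round by which $\sigma$ symbols have been sent is $\ell_0=\lceil\sigma/D\rceil=\lceil R_1/(QN_t)\rceil$.

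Slots that share the same $M$ channel matrices form a *group*. The first $\ell$ rounds consist of $N_\ell$ groups of $\lambda_\ell$ slots each, where

$$
(N_\ell,\lambda_\ell)=\begin{cases}(\ell D,\,1)&\text{(short-term static)}\\ (D,\,\ell)&\text{(long-term static).}\end{cases}
$$

This is the only place where the two models need separate treatment.

The *gain* $g$ of a group is the sum of $\|\mathbf H\|^2$ over its $M$ channel matrices. The gains are independent, and each is a sum of $\nu=MN_tN_r$ independent unit exponentials, with density $x^{\nu-1}e^{-x}/(\nu-1)!$. Hence, for $t,x>0$,

$$
\mathbb E[e^{-tg}]=(1+t)^{-\nu},\qquad \Pr(g\le x)\ge \frac{e^{-x}x^\nu}{\nu!}.\tag{4}
$$

For $\ell_0\le\ell\le L$, define

$$
k_\ell=1+\lfloor N_\ell-\sigma/\lambda_\ell\rfloor,\qquad d_\ell=\nu k_\ell.
$$

Then $1\le k_\ell\le N_\ell$, and $d_L$ is the number $d$ in (1). By the definition of the floor,

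$$
\lambda_\ell(N_\ell-k_\ell)<\sigma\le\lambda_\ell(N_\ell-k_\ell+1).\tag{5}
$$

Thus losing $k_\ell$ groups leaves too few symbols for the message, while losing $k_\ell-1$ leaves enough. The left inequality will give the converse, and the right one achievability.

## V. Throughput-Diversity-Delay Tradeoff

Let $T_0=\max\{N_t,\lceil\log_2(LD)/(QMN_t)\rceil\}$.

*Theorem 1:* Let $0<R_1\le LQN_t$. Under either fading model, the optimal SNR exponent is the number $d$ in (1). More precisely:

**(a)** There is a constant $c>0$, independent of $T$, such that every scheme satisfies $P_e\ge c\rho^{-d}$ for all $\rho\ge1$.

**(b)** For every constellation and every $T\ge T_0$, there are a modulator and a code, both independent of $\rho$, together with a decoder and a constant $C$, such that for all $\rho>1$

$$
P_e\le C\rho^{-d},\qquad \Pr(\tau>\ell)\le C\left(\frac{\ln\rho}{\rho}\right)^{d_\ell}\quad(\ell_0\le\ell<L).
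$$

This decoder never stops before round $\ell_0$, so $\eta\to R_1/\ell_0$ as $\rho\to\infty$.

*Proof (Sketch):* With probability of order $\rho^{-d}$, the first $k_L$ groups all have gain below a small multiple of $1/\rho$. They are then nearly useless, and by (5) the other groups cannot identify the message. In the other direction, Reed–Solomon codewords differ in at least $k_L$ groups, and a generic rotation makes each such group contribute its whole gain to the received distance. The complete proof is in Section VI and the Appendix. ∎

For $R_1\le QN_t$, the throughput tends to $R_1$, as in [5, (28)]. This restriction on the rate is necessary. For a given channel, the first round has at most $A^D$ output distributions, so the probability of committing correctly in that round is at most $A^{D-\sigma}$. When $R_1>QN_t$, this is bounded away from one, and no scheme with $P_e\to0$ can have $\mathbb E[\tau]\to1$.

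The constant $C$ above depends on $T$. One may instead wish to prescribe a block length that grows with the SNR, as in the construction of [5]. The following supplement, which is not needed for Theorem 1, allows any rate of growth.

*Proposition 1:* Suppose that the argument of the floor in (1) is not an integer. Then there is a constant $C$ such that, for every $T\ge T_0$, some scheme satisfies $P_e\le C\rho^{-d}$ for all $\rho>1$.

## VI. Maximum Distance Separable Space-Time Codes

Fix $T\ge T_0$ and scale $\mathcal Q$ into the unit disc. Since $\mathbf R$ is unitary, every slot then has energy at most $MN_tT$, and (3) holds. As in [5], we find the modulator by drawing it at random.

*Lemma 1:* There are a unitary $\mathbf R$ and a constant $\mu>0$ with the following property. If $\mathbf c\ne\mathbf c'$ lie in $\mathcal Q^{MN_tT}$ and $\mathbf E$ is any of the $M$ blocks of $\mathbf R(\mathbf c-\mathbf c')$, then $\|\mathbf H\mathbf E\|^2\ge\mu\|\mathbf H\|^2$ for all $\mathbf H$.

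*Proof:* Draw $\mathbf R$ uniformly from the unitary group. For fixed $\mathbf c\neq\mathbf c'$, the vector $\mathbf R(\mathbf c-\mathbf c')$ is uniform on a sphere, so it is distributed as a rescaled standard complex Gaussian vector. Since $T\ge N_t$, each of its blocks has rank $N_t$ almost surely. There are finitely many pairs, so one $\mathbf R$ gives full rank for all of them. Let $\mu>0$ be the least eigenvalue among the finitely many matrices $\mathbf E\mathbf E^\dagger$. Then $\|\mathbf H\mathbf E\|^2=\operatorname{tr}(\mathbf H\mathbf E\mathbf E^\dagger\mathbf H^\dagger)\ge\mu\|\mathbf H\|^2$. ∎

Next, identify $\mathcal Q^{MN_tT}$ with the field $\mathbb F_A$ by any bijection.[^1] Since $A\ge LD$, we can choose distinct elements $\alpha_1,\dots,\alpha_{LD}$ of this field. There are $A^{\lceil\sigma\rceil}\ge K$ polynomials of degree less than $\lceil\sigma\rceil$. Give each message $m$ its own such polynomial $f_m$, and let slot $j$ carry $\mathbf R f_m(\alpha_j)$. The same code serves both fading models.

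[^1]: Here $Q$ is an integer number of bits. For a constellation of any other size, factor $A$ into prime powers, each at least $2^{MN_tT}$, and use the product of the corresponding Reed–Solomon codes. It then suffices to compute $T_0$ with $Q=1$.

*Lemma 2:* Let $\ell_0\le\ell\le L$. Within the first $\ell$ rounds, any two codewords differ in at least $k_\ell$ groups.

*Proof:* Otherwise they agree on $N_\ell-k_\ell+1$ whole groups. By (5), these contain at least $\lceil\sigma\rceil$ slots. The nonzero polynomial $f_m-f_{m'}$ cannot have that many roots. ∎

As an example, take a $2\times2$ channel with $Q=2$, $B=4$, $M=1$, $L=2$ and $R_1=4$, which is a jump of (1). We may use $T=2$ and the $[8,4]$ Reed–Solomon code over $\mathbb F_{256}$. The exponent is $20$ under short-term fading and $12$ under long-term fading, and the throughput tends to $4$ bits per channel use.

## VII. Conclusions

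The tradeoff of [5] comes down to the two inequalities in (5). The Cauchy–Schwarz inequality turns the first into a converse for all block lengths. A Reed–Solomon code and a union bound turn the second into an optimal scheme of fixed block length. The argument is the same for both fading models and includes the jumps of the Singleton bound. We have not tried to optimize the constants, and make no claim about coding gain.

## Appendix

### Proof of Theorem 1: Converse

Write $N,\lambda,k$ for $N_L,\lambda_L,k_L$, and set

$$
a=\bigl(\sigma-\lambda(N-k)\bigr)QMN_t\ln2,\qquad \theta=\frac{1-e^{-a/4}}2,\qquad \epsilon=\frac{a\theta}{4LB}.
$$

By (5), these constants are positive. They do not depend on $T$ or $\rho$. Since $K\ge A^\sigma$, we have $A^{\lambda(N-k)}/K\le e^{-aT}$.

Let $\mathcal F$ be the event that each of the first $k$ groups has gain at most $\epsilon/\rho$. By (4), for $\rho\ge1$,

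$$
\Pr(\mathcal F)\ge\left(\frac{e^{-\epsilon}\epsilon^\nu}{\nu!}\right)^k\rho^{-d}.\tag{6}
$$

It suffices to show that, for every channel in $\mathcal F$, the conditional error probability is at least $\theta$.

Fix such a channel. As in [7], let all $L$ rounds be sent, with the decoder ignoring those after it commits. The decoder is then described by disjoint decision regions $\mathcal Y_1,\dots,\mathcal Y_K$ in the space of complete outputs. Write the noiseless output for message $m$ as $\mathbf u_m+\mathbf v_m$, where $\mathbf u_m$ is supported on the first $k$ groups and $\mathbf v_m$ on the others. Let $\varphi(\mathbf z)\propto e^{-\|\mathbf z\|^2}$ be the noise density, and put

$$
p_m=\int_{\mathcal Y_m}\varphi(\mathbf y-\mathbf u_m-\mathbf v_m)\,d\mathbf y,\qquad q_m=\int_{\mathcal Y_m}\varphi(\mathbf y-\mathbf v_m)\,d\mathbf y.
$$

Thus $p_m$ is the probability of decoding $m$ correctly, and $q_m$ is the same probability with the weak groups silenced.

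The vector $\mathbf v_m$ is determined by $\lambda(N-k)$ slot symbols, so it takes at most $A^{\lambda(N-k)}$ values. The regions are disjoint, so the $q_m$ belonging to any one value sum to at most $1$. Therefore

$$
\frac1K\sum_m q_m\le e^{-aT}.\tag{7}
$$

Completing the square gives $\varphi(\mathbf z-\mathbf u)^2/\varphi(\mathbf z)=e^{2\|\mathbf u\|^2}\varphi(\mathbf z-2\mathbf u)$. By the Cauchy–Schwarz inequality,

$$
p_m\le\sqrt{q_m}\left(\int\frac{\varphi(\mathbf z-\mathbf u_m)^2}{\varphi(\mathbf z)}\,d\mathbf z\right)^{1/2}=e^{\|\mathbf u_m\|^2}\sqrt{q_m}.\tag{8}
$$

Every channel matrix in the first $k$ groups has $\|\mathbf H\|^2\le\epsilon/\rho$, so $\|\mathbf u_m\|^2\le\epsilon\|\mathbf X(m)\|^2/N_t$. By (3), the average of $\|\mathbf u_m\|^2$ is at most $\epsilon LBT=\theta aT/4$. Hence $\|\mathbf u_m\|^2\le aT/4$ for all but a fraction at most $\theta$ of the messages.

Use $p_m\le1$ for the exceptional messages and (8) for the rest. Concavity of the square root, (7) and $T\ge1$ give

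$$
\frac1K\sum_m p_m\le\theta+e^{aT/4}\left(\frac1K\sum_m q_m\right)^{1/2}\le\theta+e^{-aT/4}\le1-\theta.
$$

Thus $P_e\ge\theta\Pr(\mathcal F)$, and (6) proves part (a). ∎

### Proof of Theorem 1: Achievability

Use the modulator and code of Section VI. For $\ell_0\le\ell\le L$, let

$$
\Gamma_\ell=\frac{\mu\rho}{N_t}\times\bigl(\text{sum of the $k_\ell$ smallest gains among the $N_\ell$ groups}\bigr).
$$

The receiver knows $\Gamma_\ell$ after round $\ell$. By Lemma 1, a group in which two codewords differ contributes at least $\mu\rho g/N_t$ to the squared distance between their noiseless outputs. By Lemma 2, this squared distance over the first $\ell$ rounds is therefore at least $\Gamma_\ell$.

There are at most $2^{LD}$ ways to choose $k_\ell$ groups. Summing over these choices and applying (4), we obtain, for every $t>0$,

$$
\mathbb E\bigl[e^{-t\Gamma_\ell}\bigr]\le2^{LD}\left(\frac{N_t}{t\mu\rho}\right)^{d_\ell}.\tag{9}
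$$

The receiver stops at the first round $\ell\ge\ell_0$ with $\Gamma_\ell\ge4d\ln\rho$, or at round $L$ if there is none. It then outputs the message whose noiseless output is nearest to what it has received.

Condition on the channel. The round $\tau$ is now fixed, so the noise in the first $\tau$ rounds is still standard Gaussian. Two signals at squared distance $\Delta$ are confused with probability at most $e^{-\Delta/4}$. The conditional error probability is thus at most

$$
Ke^{-\Gamma_\tau/4}\le K\bigl(\rho^{-d}+e^{-\Gamma_L/4}\bigr),\tag{10}
$$

because either $\Gamma_\tau\ge4d\ln\rho$ or $\tau=L$. Averaging with (9) gives

$$
P_e\le K\left(1+2^{LD}(4N_t/\mu)^d\right)\rho^{-d}.
$$

Finally, for $\ell_0\le\ell<L$, the event $\tau>\ell$ implies $\Gamma_\ell<4d\ln\rho$. Markov's inequality and (9), with $t=1/(4d\ln\rho)$, give

$$
\Pr(\tau>\ell)\le e\,\mathbb E\bigl[e^{-t\Gamma_\ell}\bigr]\le e\,2^{LD}\left(\frac{4dN_t\ln\rho}{\mu\rho}\right)^{d_\ell}.
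$$

This proves part (b), and completes the proof of Theorem 1. ∎

### Proof of Proposition 1

By hypothesis, some rate $R_1'>R_1$ has the same exponent $d$. Take the code of Section VI for rate $R_1'$ and block length $T_0$. Let $K_0$ be its size, and let $\Gamma_\ell$ refer to this code. Send $J=\lfloor T/T_0\rfloor$ of its codewords side by side in time, and fill the remaining channel uses with a fixed point of $\mathcal Q$. The resulting modulator is a direct sum of unitary matrices, and so is unitary.

Let $h$ be the binary entropy function. Since $\log_2K_0>R_1BT_0$, we can fix $\beta\in(0,1/2)$ with

$$
(1-\beta)\log_2K_0-h(\beta)>R_1BT_0.
$$

A Hamming ball of radius $\beta J$ contains at most $2^{h(\beta)J}K_0^{\beta J}$ of the $K_0^J$ tuples. For all large $T$, greedy selection [21] therefore yields $K$ tuples, any two of which differ in more than $\beta J$ places. Their noiseless outputs are at squared distance at least $\beta J\Gamma_\ell$ after $\ell$ rounds.

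Apply the preceding stopping rule to $\beta\Gamma_\ell$. Since $K\le K_0^J$, the conditional error probability is at most

$$
\min\Bigl\{1,\bigl(K_0e^{-\beta\Gamma_\tau/4}\bigr)^J\Bigr\}\le K_0e^{-\beta\Gamma_\tau/4}.
$$

This is the left side of (10) with $K_0$ in place of $K$ and $\beta\mu$ in place of $\mu$. The same averaging gives $P_e\le C\rho^{-d}$ with $C$ independent of $T$. Theorem 1(b) covers the finitely many remaining values of $T\ge T_0$. ∎
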